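\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\DeclareMathOperator{\ext}{ext}

\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\AA{{\cal A}}
\def\eps{\varepsilon}

\title{On the Envelope and the Average Diameter\\ of Simple Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The \emph{envelope} of a simple arrangement of $n$ hyperplanes in $\RR^d$
consists of the facets that belong to exactly one bounded cell. In 2007
Bremner, Deza, and Xie determined its minimum size in the plane and placed the
minimum in $\RR^3$ between roughly $n^2/3$ and $2n^2$. Their motivation was the
conjecture of Deza, Terlaky, and Zinchenko that the average diameter of a
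bounded cell is at most~$d$, which has been open for every $d\ge 3$.

We prove that, for every $d$ and all sufficiently large $n$, the minimum size
of the envelope is exactly $2\sum_{j=0}^{d-1}\binom{n-2}{j}$. In $\RR^3$ the
minimum is $n^2-3n+4$ for all $n\ge 6$.

We also show, for all $n$ and $d$, that a bounded cell has fewer than $2d$
facets on average. This proves the average diameter conjecture in dimension
three, and in any dimension for arrangements whose bounded cells satisfy the
Hirsch bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\AA$ be an arrangement of $n$ hyperplanes in $\RR^d$, where $d\ge2$ and
$n\ge d+1$. All arrangements in this article are \emph{simple}: any $d$
hyperplanes meet in exactly one point, and no $d+1$ have a point in common. The
$d$-dimensional faces of $\AA$ are its \emph{cells} and the $(d-1)$-dimensional
faces are its \emph{facets}. A facet is \emph{external} if it belongs to
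exactly one bounded cell, and the external facets form the \emph{envelope}
of~$\AA$. We write $\ext(\AA)$ for their number and $\Phi(d,n)$ for the minimum
of $\ext(\AA)$ over all simple arrangements of $n$ hyperplanes in~$\RR^d$.

The problem of determining $\Phi(d,n)$ was studied by Bremner, Deza, and
Xie~\cite{BDX}. They showed that $\Phi(2,n)=2(n-1)$ for $n\ge4$ and that
\[
  \frac{n(n-2)+6}{3}\;\le\;\Phi(3,n)\;\le\;(n-4)(2n-3)+5
\]
for $n\ge5$. They also recorded the hypothesis
$\Phi(d,n)\ge d\binom{n-2}{d-1}$, which Deza, Miyata, Moriyama, and
Xie~\cite{DMMX} later refuted by computer. The enumeration of oriented matroids
behind that work gives the values (see~\cite{XieTables})
\begin{equation}\label{eq:table}
  \Phi(3,6)=22,\quad \Phi(3,7)=32,\quad \Phi(3,8)=44,\quad
  \Phi(4,7)=47,\quad \Phi(4,8)=84 .
\end{equation}
To our knowledge, the leading term of $\Phi(d,n)$ was not known for any
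$d\ge3$.

\subsection{Average Diameter}

The \emph{diameter} of a bounded cell is the diameter of its vertex-edge graph.
Let $\Delta(d,n)$ be the largest possible average diameter of the bounded cells
of a simple arrangement of $n$ hyperplanes in $\RR^d$. Deza, Terlaky, and
Zinchenko~\cite{DTZ} conjectured that $\Delta(d,n)\le d$.

A $d$-polytope with $f$ facets satisfies the \emph{Hirsch bound} if its
diameter is at most $f-d$. This bound fails in high dimensions~\cite{Santos}.
It holds for $d=3$, where Klee~\cite{Klee} proved that the diameter is at most
$\lfloor 2f/3\rfloor-1$. Even where it holds, however, the Hirsch bound was
only known to imply $\Delta(d,n)\le d+\frac{2d}{n-1}$, see~\cite{DTZ}. Deza and
Xie~\cite{DX} proved the conjecture for $d=2$ and showed that $\Delta(d,n)$
comes arbitrarily close to $d$ for large $n$. For $d=3$ they obtained
\begin{equation}\label{eq:DX}
  3-\frac{6}{n-1}+\frac{6(\lfloor n/2\rfloor-2)}{(n-1)(n-2)(n-3)}
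  \;\le\;\Delta(3,n)\;\le\;
  3+\frac{4(2n^2-16n+21)}{3(n-1)(n-2)(n-3)} .
\end{equation}
The upper bound exceeds $3$ for all $n\ge7$. The cases $n\le8$ were settled by
computer~\cite{DMMX}.

\subsection{Averaging over the Bounded Cells}
\label{ssec:averaging}

Chiu, Felsner, Scheucher, Schnider,
Steiner, and Valtr~\cite{CFSSSV} bound the $k$-level of a random cell in an
arrangement of great-circles. They do not estimate any single cell. Instead
they count pairs of a cell and a vertex for one great-circle at a time, add up
over the circles, and divide by the number of cells. We make a similar count of
pairs of a bounded cell and one of its facets. Under central projection to
$\SS^d$, this means that the random cell has to avoid the zone of the equator.

It is well known that $\AA$ has $I=\binom{n-1}{d}$ bounded cells. Applying this
inside each hyperplane shows that the number of bounded facets is
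\begin{equation}\label{eq:N}
  N=n\binom{n-2}{d-1}=dI+\binom{n-2}{d-1}.
\end{equation}
Every bounded facet belongs to a bounded cell. Indeed, let $G$ be a facet in
the hyperplane $h$, and suppose that the two cells at $G$ have nonzero
recession directions $v$ and $v'$. If one of these is parallel to $h$, then $G$
is unbounded. Otherwise some positive combination of $v$ and $v'$ is parallel
to $h$, and it is a recession direction of $G$. It is nonzero, as $v$ would
otherwise be parallel to all the other $n-1\ge d$ hyperplanes. So again $G$ is
unbounded.

Let $e(\AA)$ be the number of facets shared by two bounded cells. We have just
seen that
\begin{equation}\label{eq:ext}
  \ext(\AA)=N-e(\AA).
\end{equation}
There are $2N-\ext(\AA)$ pairs of a bounded cell and one of its facets. By
\eqref{eq:N}, the average number of facets of a bounded cell is therefore
\begin{equation}\label{eq:average}
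  2d-\frac{\ext(\AA)-2\binom{n-2}{d-1}}{\binom{n-1}{d}} .
\end{equation}

\subsection{Sign Vectors and Simplicial Complexes}

In~\cite{CFSSSV} the contribution of each circle is bounded with a zone
theorem. We need bounds for the individual hyperplanes whose sum is exact. They
will be the degrees of one simplicial complex.

Describe each hyperplane by an affine function, and each cell by the vector of
signs that these functions take in its interior. Two cells share a facet if and
only if their sign vectors differ in exactly one coordinate. For
$S\subseteq\{+,-\}^n$, let $e_i(S)$ be the number of pairs in $S$ that differ
in coordinate $i$ only. If $S$ is the set of bounded cells, then
$e(\AA)=\sum_i e_i(S)$.

We say that $S$ \emph{shatters} a set $K\subseteq[n]$ if all $2^{|K|}$ sign
patterns on $K$ occur in $S$. A \emph{complex} is a family of sets that is
closed under taking subsets. The empty set counts as a member.

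\begin{lemma}\label{lem:complex}
For every nonempty $S\subseteq\{+,-\}^n$ there is a complex $X$ on $[n]$ with
$|X|=|S|$ such that $S$ shatters every member of $X$, and every $i\in[n]$ lies
in at least $e_i(S)$ members of~$X$.
\end{lemma}

The lemma is not new. It underlies Haussler's shifting proof~\cite{Haussler} of
the density bound for one-inclusion graphs, which was refined in~\cite{RBR}.
Section~\ref{sec:complex} contains a short proof with standard monomials, in
the spirit of~\cite{ARS}.

We combine it with the Kruskal--Katona theorem~\cite{Kruskal,Katona}: if
$a_j>a_{j-1}>\dots>a_t\ge t\ge1$, then the members of any family of at least
$\sum_{i=t}^j\binom{a_i}{i}$ sets of size $j$ contain at least
$\sum_{i=t}^j\binom{a_i}{i-1}$ different sets of size $j-1$. Marc~\cite{Marc}
recently used this theorem to bound the boundary of a convex set of cells. The
bounded cells do not in general form a convex set.

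\section{Our Results}

In the first part we determine the minimum size of the envelope. Put
\[
  r=\min\{d,\;n-1-d\}
  \qquad\text{and}\qquad
  \varphi(d,n)=N-rI+\sum_{j=0}^{r-1}\binom{n-1}{j}.
\]
If $n\ge2d$, we may replace $r$ by $d$ in this expression. For $n=2d$ this is
because $I=\binom{n-1}{d-1}$. Then \eqref{eq:N} and Pascal's rule give
\begin{equation}\label{eq:phi}
  \varphi(d,n)=2\sum_{j=0}^{d-1}\binom{n-2}{j}\qquad(n\ge 2d).
\end{equation}
In Section~\ref{sec:construction} we construct arrangements with an envelope of
this size.

\begin{theorem}\label{thm:construction}
For all $d\ge2$ and $n\ge d+1$ there is a simple arrangement of $n$ hyperplanes
in $\RR^d$ with exactly $\varphi(d,n)$ external facets.
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower}. There we define an
explicit increasing sequence of thresholds, which begins with
\[
  n_0=0,\quad n_1=2,\quad n_2=4,\quad n_3=7,\quad n_4=14,\quad n_5=51 .
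\]

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $n\ge d+1$.
\begin{enumerate}[(a)]
\item We have $\Phi(d,n)\ge 2\binom{n-2}{d-1}+d-1$.
\item If $n\ge n_r$, then $\Phi(d,n)=\varphi(d,n)$. In particular,
\[
  \Phi(d,n)=2\sum_{j=0}^{d-1}\binom{n-2}{j}\qquad\text{for all } n\ge n_d .
\]
\end{enumerate}
\end{theorem}

Since $n\ge2r+1$, the condition $n\ge n_r$ always holds if $r\le3$, that is, if
$d\le3$ or $n\le d+4$. Thus the problem is solved completely in $\RR^3$, where
\[
  \Phi(3,n)=n^2-3n+4\qquad\text{for all } n\ge6 .
\]
The theorem also reproduces the planar result and all five values
in~\eqref{eq:table}. For any $n\ge2d$, the lower bound in~(a) and the upper
bound~\eqref{eq:phi} differ by a factor of at most $\frac{n-d}{n-2d+1}$, as one
sees by comparing \eqref{eq:phi} with a geometric series.

\medskip
In the second part we turn to the average diameter (the proof is in
Section~\ref{sec:diameter}).

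\begin{theorem}\label{thm:diameter}
In a simple arrangement in $\RR^d$, a bounded cell has fewer than $2d$ facets
on average. If all bounded cells satisfy the Hirsch bound, then their average
diameter is less than~$d$. In particular, $\Delta(3,n)<3$ for all $n\ge4$.
Moreover,
\[
  \Delta(3,n)\le 3-\frac{12}{(n-2)(n-3)}\qquad\text{for all } n\ge6 .
\]
\end{theorem}

The last bound is attained for $n=6$, since $\Delta(3,6)=2$ by~\cite{DX}.

Both the construction and the lower bound involve the \emph{ballot numbers}
$y_j=\binom{n-1}{j}-\binom{n-1}{j-1}$. Telescoping and summation by parts give
\begin{equation}\label{eq:ballot}
  \sum_{j=0}^r y_j=\binom{n-1}{r}=I
  \qquad\text{and}\qquad
  \varphi(d,n)=N-\sum_{j=0}^r j\,y_j .
\end{equation}
In view of \eqref{eq:ext}, our task is to show that the maximum of $e(\AA)$ is
$\sum_{j=0}^r j\,y_j$.

\section{Proof of Lemma~\ref{lem:complex}}
\label{sec:complex}

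For $K\subseteq[n]$, let $m_K\colon S\to\RR$ be the function that is $1$ at $x$
if $x_i=+$ for all $i\in K$, and $0$ otherwise. Then $m_Km_L=m_{K\cup L}$, and
the functions $m_K$ span $\RR^S$. Order the subsets of $[n]$ by size, and
subsets of equal size by $\sum_{i\in K}2^i$. Let $X$ consist of those $K$ for
which $m_K$ is not a linear combination of functions $m_L$ with $L<K$. The
functions $m_K$ with $K\in X$ form a basis of $\RR^S$, so $|X|=|S|$.

Suppose that $K\notin X$ and $i\notin K$. Write $m_K$ as a combination of
earlier functions and multiply by $m_{\{i\}}$. Since $L<K$ implies
$L\cup\{i\}<K\cup\{i\}$, we obtain $K\cup\{i\}\notin X$. Hence $X$ is a
complex.

Suppose that some sign pattern on $K$ does not occur in $S$. Its indicator
function is zero on~$S$. This function is a product of factors $m_{\{i\}}$ or
$1-m_{\{i\}}$, one for each $i\in K$. Expanding the product expresses $m_K$
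through functions $m_L$ with $L\subsetneq K$, so $K\notin X$.

Finally, fix $i\in[n]$. If $i\notin K$, then $m_K$ is constant on each of the
$e_i(S)$ disjoint pairs that differ in coordinate $i$ only. The functions with
this property form a space of dimension $|S|-e_i(S)$. Thus at most $|S|-e_i(S)$
members of $X$ avoid $i$, and at least $e_i(S)$ members contain it. \qed

\section{Proof of Theorem~\ref{thm:construction}}
\label{sec:construction}

We use homogeneous coordinates $u=(u_0,\dots,u_d)$ and identify $\RR^d$ with
the hyperplane $u_0=1$. For $i\ge0$ and $j\ge1$, let
$a_{i,j}=(-1)^{\min\{2i,\,j-1\}}$. We only need the following properties of
these signs:
\begin{equation}\label{eq:signs}
  a_{i,1}=1,\qquad
  a_{i,j}\,a_{i,j+1}=\begin{cases}+1&\text{if } 2i<j,\\ -1&\text{if } 2i\ge j.\end{cases}
\end{equation}
The arrangement $\AA$ consists of the zero sets of the linear forms
\[
  \ell_j(u)=\sum_{i=0}^d a_{i,j}\,\eps_j^{\,i}\,u_i,\qquad j=1,\dots,n,
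\]
where the numbers $\eps_j>0$ are chosen below. This realizes a Lawrence
oriented matroid~\cite{LW}. The recursion in the next lemma corresponds to the
``travels'' of Ram\'irez Alfons\'in~\cite{RA}, who used a different staircase
pattern of signs for McMullen's problem on projective transformations.

For $0\le i\le d$, let $V_i$ be the subspace $u_0=\dots=u_{i-1}=0$. For a sign
$\sigma$ and $1\le j\le n+1$, let $U_j(i,\sigma)$ be the set of sign vectors
$(x_j,\dots,x_n)$ for which some $u\in V_i$ satisfies
\begin{equation}\label{eq:witness}
  \sigma u_i>0\qquad\text{and}\qquad x_k\,\ell_k(u)>0\quad(j\le k\le n).
\end{equation}
We call such a $u$ a \emph{witness}. The set $U_{n+1}(i,\sigma)$ consists of
the empty vector. For $i>d$ we put $U_j(i,\sigma)=\emptyset$.

\begin{lemma}\label{lem:travel}
The numbers $\eps_n,\dots,\eps_1$ can be chosen such that the following holds
for all $1\le j\le n$ and $0\le i\le d$.
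\begin{enumerate}[(i)]
\item Any at most $d+1-i$ of the forms $u_i,\ell_j,\dots,\ell_n$ are linearly
independent on $V_i$.
\item Let $x'=(x_{j+1},\dots,x_n)$. Then $(x_j,x')\in U_j(i,\sigma)$ if and
only if
\[
  x'\in\begin{cases}
  U_{j+1}(i,\sigma)&\text{in the case } x_j=\sigma a_{i,j},\\
  U_{j+1}(i+1,\;x_ja_{i+1,j})&\text{in the case } x_j=-\sigma a_{i,j}.
  \end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first note a consequence of (i).
\begin{itemize}
\item[$(*)$] If a nonzero $u\in V_i$ satisfies \eqref{eq:witness} with weak
inequalities, then there is a witness.
\end{itemize}
Indeed, at most $d-i$ of the forms vanish at $u$ and these are independent, so
a small perturbation of $u$ in $V_i$ makes all inequalities strict.

We proceed by downward induction on $j$. For $j=n+1$ statement (i) is trivial.
Suppose that $\eps_n,\dots,\eps_{j+1}$ are fixed. There are finitely many
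conditions, so it suffices to show that each of them holds for all sufficiently
small $\eps=\eps_j$.

On $V_i$, the form $\eps^{-i}a_{i,j}\ell_j$ tends to $u_i$ as $\eps\to0$. Hence
(i) follows from the induction hypothesis for all subfamilies that do not
contain $u_i$. A subfamily that contains $u_i$ is independent if and only if
its other members are independent on $V_{i+1}$. This is the case just treated,
with $i+1$ in place of $i$ (for $i=d$ there are no other members).

For (ii), first let $x_j=\sigma a_{i,j}$. A witness for $(x_j,x')$ is a witness
for $x'$. Conversely, a fixed witness for $x'$ satisfies $x_j\ell_j(u)>0$ once
$\eps$ is small.

Now let $x_j=-\sigma a_{i,j}$. If $i=d$, then both statements in (ii) are
false. So assume $i<d$ and put $\tau=x_ja_{i+1,j}$. On $V_i$ we have
\[
  \eps^{-i}x_j\ell_j(u)=-\sigma u_i+\eps\tau u_{i+1}+O(\eps^2\|u\|).
\]
A fixed witness $u\in V_{i+1}$ for $x'\in U_{j+1}(i+1,\tau)$ satisfies
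$x_j\ell_j(u)>0$ for small $\eps$. A sufficiently small change of $u_i$ then
turns it into a witness for $(x_j,x')$. Conversely, suppose that $(x_j,x')$ has
witnesses of unit length for arbitrarily small $\eps$. They satisfy
$0<\sigma u_i<\eps\tau u_{i+1}+O(\eps^2)$. Hence they accumulate at a unit
vector $u\in V_{i+1}$ with $\tau u_{i+1}\ge0$ and $x_k\ell_k(u)\ge0$ for all
$k>j$. By $(*)$ we get $x'\in U_{j+1}(i+1,\tau)$.
\end{proof}

Statement (i) with $i=0$ and $j=1$ shows that $\AA$ is simple. Its cells are
the members of $U_1(0,+)$. A cell $x$ is unbounded if and only if
$x\in U_1(0,-)$. Indeed, the segment between witnesses with $u_0>0$ and $u_0<0$
contains a nonzero recession direction, and such a direction in turn yields a
witness with $u_0<0$ by $(*)$. Hence the set of bounded cells is
\[
  S=U_1(0,+)\setminus U_1(0,-).
\]
For a sign vector $x$, let $t_j=t_j(x)$ be the number of sign changes in
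$x_1,\dots,x_j$.

\medskip
\noindent{\bf Claim.} We have $x\in S$ if and only if $x_1=+$, $t_n\le r$, and
$2t_j<j$ for all $1\le j\le n$.

\begin{proof}
Start from $U_1(0,\sigma)$ and apply Lemma~\ref{lem:travel}(ii) repeatedly.
After $j\ge1$ steps we are testing membership in a set
$U_{j+1}(w_j,\,x_ja_{w_j,j})$ for some integer $w_j$. By \eqref{eq:signs}, we
have $w_1=0$ if $x_1=\sigma$ and $w_1=1$ otherwise. Moreover $w_{j+1}=w_j+1$ if
\[
  2w_j<j\ \text{ and }\ x_{j+1}\ne x_j,
  \qquad\text{or}\qquad
  2w_j\ge j\ \text{ and }\ x_{j+1}=x_j,
\]
and $w_{j+1}=w_j$ otherwise. We keep using this rule after $w_j$ exceeds $d$.
Then $x\in U_1(0,\sigma)$ if and only if $w_n\le d$.

Write $w^+$ and $w^-$ for the sequences obtained for the two values of
$\sigma$. Then $x\in S$ if and only if $w^+_n\le d<w^-_n$. The difference of
the two sequences changes by at most one in each step, and once they are equal
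they stay equal. So $x\in S$ requires $w_j^+<w_j^-$ for all $j\ge1$, and in
particular $x_1=+$.

Let $x_1=+$, so that $w_1^+=0$ and $w_1^-=1$. Suppose that
\[
  w_j^+=t_j,\qquad w_j^-=j-t_j,
\]
and that $2t_j<j$. Then $w^+$ increases in the next step exactly if there is a
sign change, and $w^-$ increases exactly if there is none. So the two formulas
also hold for $j+1$. If $2t_j<j$ fails for some $j$, then $2t_j=j$ at the first
such index, the sequences meet, and $x\notin S$. Otherwise $x\in S$ if and only
if $t_n\le d<n-t_n$, which is the condition $t_n\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $x\in S$ and suppose that $x_k\ne x_{k-1}$. Reversing $x_k$ increases none
of the numbers $t_j$, so by the claim the new vector is again in $S$.
Conversely, if two members of $S$ differ in coordinate $k$ only, then $k\ge2$
and exactly one of them has $x_k\ne x_{k-1}$. Therefore
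\[
  e(\AA)=\sum_{x\in S}t_n(x).
\]
Record the sign changes of $x$ as a $0/1$-word of length $n-1$. The conditions
$2t_j<j$ say that no prefix has more ones than zeros. By the ballot theorem,
for $t\le r\le(n-1)/2$ there are $y_t$ such words with $t$ ones. Hence
$e(\AA)=\sum_{t=0}^r t\,y_t$, and \eqref{eq:ext} and \eqref{eq:ballot} give
$\ext(\AA)=\varphi(d,n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

Let $\AA$ be any simple arrangement, given by affine functions
$\ell_1,\dots,\ell_n$ on $\RR^d$, and let $S$ be the set of sign vectors of its
bounded cells. The following lemma is an instance of Gale duality.

\begin{lemma}\label{lem:dimension}
The set $S$ shatters no set with more than $r$ elements.
\end{lemma}

\begin{proof}
Any $k+1$ affine functions $g_0,\dots,g_k$ on a $k$-dimensional affine space
miss some strict sign pattern. Indeed, some nontrivial combination
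$\sum c_ig_i$ is a constant, which we may take to be nonpositive, and then
there is no point with $c_ig_i>0$ for all $c_i\ne0$. With $k=d$, this shows
that $S$ shatters no set of size $d+1$.

The functions $\ell_i$ span the space of all affine functions on $\RR^d$. Hence
\[
  \Lambda=\Big\{\lambda\in\RR^n:\ \sum_i\lambda_i\ell_i\equiv1\Big\}
\]
is an affine space of dimension $n-1-d$. Let $x\in S$. Since the cell is
bounded, Stiemke's lemma yields $\lambda$ with $x_i\lambda_i>0$ for all $i$
such that $\sum_i\lambda_i\ell_i$ is constant. Evaluation at an interior point
of the cell shows that the constant is positive, so after scaling
$\lambda\in\Lambda$. Thus every member of $S$ is a sign vector of the
coordinate functions on $\Lambda$. By the first paragraph, $S$ shatters no set
of size $n-d$.
\end{proof}

Let $X$ be the complex that Lemma~\ref{lem:complex} provides for $S$, and let
$f_j$ be the number of its members of size $j$. Then $f_0=1$, and $f_j=0$ for
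$j>r$ by Lemma~\ref{lem:dimension}. The $i$-th hyperplane contains $e_i(S)$
facets shared by two bounded cells, and this is at most the degree of $i$ in
$X$. Summing over the hyperplanes, we obtain
\begin{equation}\label{eq:key}
  \sum_{j=0}^r f_j=I
  \qquad\text{and}\qquad
  e(\AA)\le\sum_{j=0}^r j\,f_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Put $F_j=f_0+\dots+f_j$. Then $\sum_j jf_j=dI-\sum_{j=0}^{d-1}F_j$, so
\eqref{eq:N}, \eqref{eq:ext}, and \eqref{eq:key} give
\[
  \ext(\AA)\;\ge\;\binom{n-2}{d-1}+\sum_{j=0}^{d-1}F_j
  \;\ge\;\binom{n-2}{d-1}+F_{d-1}+d-1 .
\]
It remains to show that $F_{d-1}\ge\binom{n-2}{d-1}$. If
$f_d\le\binom{n-2}{d}$, this follows from $F_{d-1}=I-f_d$. Otherwise $f_d>0$,
hence $r=d$ and $n-2\ge d$. The Kruskal--Katona theorem then gives
$f_{d-1}\ge\binom{n-2}{d-1}$.
\end{proof}

For part (b) we need the ballot numbers in the form required by the
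Kruskal--Katona theorem, for all $j\le r$ at once. The expansion below is an
analogue of Gotzmann's representation of Hilbert polynomials~\cite{Gotzmann}.
Define polynomials $Q_k(z)$ and numbers $p_k$ and $n_k$ by $Q_1=1-z$, $n_0=0$,
and
\[
  p_k=-Q_k'(0),\qquad
  Q_{k+1}=\frac{(1+z)^{p_k+1}\,Q_k-1}{z},\qquad
  n_k=n_{k-1}+p_k+1 .
\]
The first steps give
\[
  Q_2=1-z-z^2,\qquad Q_3=1-2z-3z^2-z^3,\qquad Q_4=1-6z-15z^2-14z^3-6z^4-z^5,
\]
and $(p_1,\dots,p_5)=(1,1,2,6,36)$.

\begin{lemma}\label{lem:expansion}
Each $Q_k$ is a polynomial with integer coefficients and constant term $1$, and
$1\le p_1\le p_2\le\cdots$. For every $j\ge0$ we have
\begin{equation}\label{eq:expansion}
  y_j=1+\sum_{k=1}^{j}\binom{n-1-n_k}{j+1-k},
\end{equation}
where the binomial coefficients are read as polynomials in their upper entry.
\end{lemma}

\begin{proof}
We show by induction that $Q_k=1-pz-z^2R$, where $p=p_k$ is a positive integer
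and $R$ has nonnegative integer coefficients. The polynomial
$(1-pz)(1+z)^{p+1}$ begins with $1+z-\binom{p+1}{2}z^2$. For $i\ge2$ its
coefficient of $z^i$ is $\binom{p+1}{i}-p\binom{p+1}{i-1}\le0$. Subtracting
$z^2R\,(1+z)^{p+1}$ can only decrease these coefficients. Hence $Q_{k+1}$ has
the same form, with $p_{k+1}\ge\binom{p_k+1}{2}\ge p_k$.

Iterating $Q_k=(1+z)^{-(p_k+1)}(1+zQ_{k+1})$ gives the identity of power series
\[
  1-z=\sum_{k=1}^{j}z^{k-1}(1+z)^{-n_k}+z^j(1+z)^{-n_j}\,Q_{j+1}.
\]
Multiply by $(1+z)^{n-1}$ and compare the coefficients of $z^j$.
\end{proof}

From now on let $n\ge n_r$. For $1\le j\le r$ we split off the last term of
\eqref{eq:expansion} and write
\begin{equation}\label{eq:Y}
  y_j=Y_j+(n-n_j),\qquad\text{where}\quad
  Y_j=\sum_{k=1}^{j-1}\binom{n-1-n_k}{j+1-k}.
\end{equation}

\medskip
\noindent{\bf Claim.} If $1\le j\le r$ and $f_j>Y_j$, then
$f_{j-1}\ge y_{j-1}$.

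\begin{proof}
For $j=1$ we have $f_0=y_0=1$. Let $j\ge2$. We first check that
$n\ge n_{j-1}+3$. For $j=2$ this holds because $n\ge2r+1\ge5$. For $j\ge3$ it
holds because $n\ge n_j$ and $p_j\ge2$. Consequently
\[
  n-1-n_1\;>\;\dots\;>\;n-1-n_{j-1}\;>\;1,
\]
and the Kruskal--Katona theorem applies to $f_j\ge Y_j+\binom11$. It yields
\[
  f_{j-1}\;\ge\;\sum_{k=1}^{j-1}\binom{n-1-n_k}{j-k}+1\;=\;y_{j-1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
By Theorem~\ref{thm:construction} together with \eqref{eq:ext},
\eqref{eq:ballot}, and \eqref{eq:key}, it suffices to show that
$\sum_{j=0}^r j(f_j-y_j)\le0$. We know that $\sum_{j=0}^r(f_j-y_j)=0$. If
$f_j\le y_j$ for all $j\le r$, then equality holds for all these $j$ and we are
done.

Otherwise let $i\le r$ be the largest index with $f_i>y_i$. By \eqref{eq:Y} we
have $y_r\ge Y_r$, and $y_j>Y_j$ for $1\le j<r$. Hence the claim applies to
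$j=i,i-1,\dots,1$ in turn and shows that $f_j\ge y_j$ for all $j\le i$. Since
$f_j\le y_j$ for $i<j\le r$, we conclude that
\[
  \sum_{j=0}^r j\,(f_j-y_j)=\sum_{j=0}^r (j-i)(f_j-y_j)\le0 .
\]
Finally, $n_d\ge n_r$ and $n_d\ge2d$, so the formula for $n\ge n_d$ follows
from~\eqref{eq:phi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:diameter}}
\label{sec:diameter}

By Theorem~\ref{thm:lower}(a), the numerator in \eqref{eq:average} is at least
$d-1>0$. So the average number of facets of a bounded cell is less than $2d$.
If every bounded cell satisfies the Hirsch bound, then the average diameter is
at most the average number of facets minus $d$, and hence less than $d$.

For $d=3$ the hypothesis holds by Klee's theorem, because
$\lfloor2f/3\rfloor-1\le f-3$ for all $f\ge4$. If $n\ge6$, then
Theorem~\ref{thm:lower}(b) gives $\ext(\AA)\ge n^2-3n+4$, and the numerator in
\eqref{eq:average} is at least $2(n-1)$. The average diameter is therefore at
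most
\[
  6-\frac{2(n-1)}{\binom{n-1}{3}}-3\;=\;3-\frac{12}{(n-2)(n-3)} .
\]
This completes the proof. \qed

\section{Discussion}

Theorem~\ref{thm:lower} does not give the exact value of $\Phi(d,n)$ when
$r\ge4$ and $n<n_r$, and the thresholds $n_r$ grow at least doubly
exponentially. The first open case is $d=4$ and $n=9$, where
$\varphi(4,9)=128$. Here \eqref{eq:key} alone is not sufficient. There is a
complex with face numbers $(1,7,19,26,17)$, for which $\sum_j jf_j=191$, while
the ballot numbers $(1,7,20,28,14)$ give $187$. One would have to use more
about the bounded cells than their number and Lemma~\ref{lem:dimension}.

\begin{question}
Is $\Phi(d,n)=\varphi(d,n)$ for all $n\ge d+1$?
\end{question}

The average diameter conjecture remains open for $d\ge4$. By
Theorem~\ref{thm:diameter}, a counterexample must contain a cell that violates
the Hirsch bound. In dimension three, the lower bound in \eqref{eq:DX} and
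Theorem~\ref{thm:diameter} place the gap $3-\Delta(3,n)$ between
$\Omega(1/n^2)$ and $O(1/n)$. Counting facets alone cannot improve the first
estimate, because the arrangements of Theorem~\ref{thm:construction} have
$6-\Theta(1/n^2)$ facets per bounded cell.

\begin{question}
What is the order of magnitude of $3-\Delta(3,n)$?
\end{question}

\end{document}
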